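\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[thm]{Convention}

\newcommand{\E}{{\rm Eq}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Binary equality sets have at most two generators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holub proved that distinct minimal elements of the equality set of two nonperiodic binary morphisms differ both in the first and in the last letter. Such a set therefore has at most two generators.

We give a short and self-contained proof. We assign integer weights to the target letters so that the two images of every word weigh the same, and we compare their prefixes of least weight.
\end{abstract}

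\section{Introduction}

Let $A=\{a,b\}$. The equality set of two morphisms $g,h:A^*\to\Sigma^*$ is
\[\E(g,h)=\{w\in A^*\mid g(w)=h(w)\}.\]
\v Cul\'{\i}k and Karhum\"aki \cite{CK} conjectured that two words suffice to generate this monoid unless both morphisms are periodic. Ehrenfeucht, Karhum\"aki and Rozenberg \cite{EKR} proved this up to one possible exception, a set of the form $(\alpha\gamma^*\beta)^*$ with both morphisms nonperiodic. Holub \cite{Holub} removed the exception by the following theorem.

\begin{thm}\label{main}
If $g,h:A^*\to\Sigma^*$ are nonperiodic, then any two distinct nonempty minimal elements of $\E(g,h)$ have different first letters and different last letters.
\end{thm}

Since $A$ has two letters, the bound on the number of generators follows.

\begin{thm}
If $g,h:A^*\to\Sigma^*$ are nonperiodic, then $\E(g,h)$ has a generating set with at most two elements.
\end{thm}

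Theorem \ref{main} is also the basis of the construction of two-element test sets for binary languages in \cite{Holub}, and of the description of all two-generated binary equality sets in \cite{unique}.

The only earlier proof we know is Holub's, whose most accessible form is the revision \cite{revised}. It passes to principal morphisms, descends through successor morphisms, and then excludes a series of configurations by a detailed study of periods and overlaps. The proof below needs none of these steps. Its core is a single observation on prefixes of least weight (Lemma \ref{valley}), which settles each of two short cases. From combinatorics on words we assume only that two words commute if and only if they are powers of a common word.

Several ingredients come from earlier work. Lemmas \ref{z} and \ref{fork} restate classical facts about the critical overflow (see \cite{EKR,revised}), and we include their proofs. The graph of Section \ref{graph} is the usual automaton of an equality set; for free groups compare \cite{GT}. Giving numerical values to letters and factorizing into zero-sum words is a method of Saarela \cite{sums}. Nowotka and Saarela \cite{NS} applied it to one-variable equations, matching the highest points of the two sides and counting prefixes at each height. Lemma \ref{profile} is in the spirit of Saarela's polynomial method \cite{poly}, and its polynomials are specialized Fox derivatives. What we add is the choice of a weight that cannot tell $g$ from $h$, and the consequences of this choice for the graph.

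\medskip
\noindent{\it Remark.} Logan \cite{Logan} showed that the equalizer of two injective homomorphisms from the free group of rank two to a free group has rank at most two. This bound does not exclude $(\alpha\gamma^*\beta)^*$, which lies in the group generated by $\alpha\beta$ and $\alpha\gamma\alpha^{-1}$. We do not use it.

\section{Preliminaries}

We view $\Sigma^*$ as a submonoid of the free group $F$ on $\Sigma$, with identity $\eps$. The prefixes of a word $w$ include $\eps$ and $w$, and those other than $w$ are \emph{proper}. Two words are \emph{comparable} if one is a prefix of the other. We write $u\wedge v$ for the longest common prefix of $u$ and $v$.

A morphism $g:A^*\to\Sigma^*$ is \emph{nonperiodic} if $g(a)$ and $g(b)$ are not powers of a common word, that is, if $g(ab)\neq g(ba)$. Elements of $\E(g,h)$ are called \emph{solutions}. A nonempty solution is \emph{minimal} if none of its nonempty proper prefixes is a solution. If $u$ and $uv$ are solutions, then so is $v$. Hence the minimal solutions generate $\E(g,h)$.

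\begin{lem}\label{z}
For each nonperiodic $g$ there is a word $z_g$ such that $z_g^{-1}g(A^*)z_g\subseteq\Sigma^*$, and $g(au)\wedge g(bv)=z_g$ for all sufficiently long $u,v\in A^*$.
\end{lem}

\begin{proof}
The infinite words $g(a)^\omega$ and $g(b)^\omega$ differ, since otherwise this word would begin with both $g(ab)$ and $g(ba)$. Let $z_g$ be their longest common prefix, and put $g'(w)=z_g^{-1}g(w)z_g$. For $c\in A$, both $z_g$ and $g(c)z_g$ are prefixes of $g(c)^\omega$. So $g'(c)$ is a word, and it starts with the letter that follows $z_g$ in $g(c)^\omega$. Thus $g'(a)$ and $g'(b)$ start with different letters, and the second assertion follows from $g(w)z_g=z_gg'(w)$.
\end{proof}

By left-right symmetry, there is a word $\underline z_g$ with $\underline z_g\,g(A^*)\,\underline z_g^{-1}\subseteq\Sigma^*$ that is the longest common suffix of $g(ua)$ and $g(vb)$ for all sufficiently long $u$ and $v$.

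\section{The graph of overflows}\label{graph}

Let $g$ and $h$ be nonperiodic. We define a directed graph $\Gamma$. Its vertices are the \emph{overflows} $h(u)^{-1}g(u)\in F$, where $u$ is a prefix of a solution. There is an edge with label $c\in A$ from a vertex $x$ to a vertex $y$ if $y=h(c)^{-1}xg(c)$. An edge is determined by its label together with either of its ends. We name a path by its label and its starting vertex. A path $w$ from $x$ ends at
\[x\cdot w=h(w)^{-1}xg(w).\]
The solutions are exactly the closed paths at $\eps$. Every vertex lies on such a path, so $\Gamma$ is strongly connected.

\begin{defn}\label{origin}
A vertex is a \emph{fork} if it has two outgoing edges, and a \emph{join} if it has two incoming edges. It is an \emph{origin} if it can be written as $qp^{-1}$, with $p,q\in F$, in such a way that both morphisms
\[g'(w)=p^{-1}g(w)p,\qquad h'(w)=q^{-1}h(w)q\]
map $A^*$ into $\Sigma^*$.
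\end{defn}

For a path $w$ from an origin $x=qp^{-1}$ we have
\begin{equation}\label{shift}
x\cdot w=q\,h'(w)^{-1}g'(w)\,p^{-1}.
\end{equation}
In particular, $g'$ and $h'$ agree on all closed paths at $x$. Clearly, $\eps$ is an origin.

\begin{lem}\label{fork}
The graph $\Gamma$ has at most one fork and at most one join. Each of them is an origin.
\end{lem}

\begin{proof}
Let $x$ be a fork and $u$ a path from $\eps$ to $x$. Both $ua$ and $ub$ are prefixes of arbitrarily long solutions. The longest common prefix of the images of two such solutions is $g(u)z_g=h(u)z_h$, by Lemma \ref{z}. Hence $x=h(u)^{-1}g(u)=z_hz_g^{-1}$, which is an origin.

Let $x$ be a join and $v$ a path from $x$ to $\eps$. Both $av$ and $bv$ are suffixes of arbitrarily long solutions, which gives $\underline z_g\,g(v)=\underline z_h\,h(v)$. Hence $x=h(v)g(v)^{-1}=\underline z_h^{-1}\underline z_g$, again an origin.
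\end{proof}

\section{The counterexample and its weights}

\begin{defn}
A \emph{counterexample} is a pair of nonperiodic morphisms on $A^*$ with two distinct minimal solutions that have the same first letter.
\end{defn}

Suppose that counterexamples exist. For the rest of the paper, fix a counterexample $(g,h)$, over any target alphabet, with $|g(ab)|+|h(ab)|$ as small as possible. Let $\alpha$ and $\beta$ be the two solutions. We may assume that each letter of $\Sigma$ occurs in $g(ab)h(ab)$.

Put $d(w)=|g(w)|-|h(w)|$. The words $\alpha$ and $\beta$ are not comparable, so $\sigma=\alpha\wedge\beta$ is a nonempty proper prefix of both, and
\[P=\eps\cdot\sigma\]
is the fork of $\Gamma$. The words $g(\sigma)$ and $h(\sigma)$ are comparable and distinct, whence
\begin{equation}\label{dsigma}
d(\sigma)\neq0.
\end{equation}

\begin{lem}\label{weight}
There is a homomorphism $H:F\to\mathbb Z$ such that $H\circ g=H\circ h\neq0$.
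\end{lem}

\begin{proof}
By symmetry, let $a$ occur in $\alpha$. The condition $H(g(b))=H(h(b))$ is one homogeneous linear equation for the values of $H$ on $\Sigma$. Nonperiodicity gives $|\Sigma|\geq2$, so some $H\neq0$ satisfies it. From $g(\alpha)=h(\alpha)$ we then get $H(g(a))=H(h(a))$.

Suppose that $H$ vanishes on all of $g(a),g(b),h(a),h(b)$. Cut each of these words after every prefix on which $H$ vanishes. None of the resulting nonempty pieces is a proper prefix of another, so they generate a monoid freely. Taking the pieces as new letters gives two nonperiodic morphisms with the same equality set. A letter on which $H$ is nonzero lies in a piece of length at least two. The new counterexample is therefore shorter, a contradiction.
\end{proof}

Fix such an $H$, and put $\eta=H\circ g=H\circ h$. The \emph{weight} of a word $w$ is $H(w)$ if $w\in\Sigma^*$, and $\eta(w)$ if $w\in A^*$.

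Both $d(w)$ and $\eta(w)$ are nonzero linear forms in the vector $(|w|_a,|w|_b)$ that counts the letters of $w$. If $w$ is a closed path, then $g(w)$ and $h(w)$ are conjugate in $F$, so $d(w)=0=d(\alpha)$. The vector of $w$ is thus a nonnegative multiple of the vector of $\alpha$.

\begin{convention}\label{conv}
We choose the sign of $H$ so that $\eta(\alpha)\geq0$. Then every closed path has nonnegative weight, and has weight zero if $\eta(\alpha)=0$. The closed path $\alpha\beta$ contains both letters and $\eta\neq0$, so some letter has positive weight. We name the letters so that $\eta(a)>0$.
\end{convention}

\section{Lowest prefixes}

A prefix of a word is \emph{lowest} if no prefix of that word has smaller weight. A word $w\in A^*$ is a \emph{valley} if neither $\eps$ nor $w$ is a lowest prefix of $w$.

The lowest prefixes of a valley can be located in each of its two images. Since the images are comparable, this determines the overflow.

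\begin{lem}\label{valley}
Suppose that $\eta(b)<0$, and let $x$ be an origin. Let $w$ range over the valleys that are paths from $x$, and $u$ over the lowest prefixes of $w$. Then the vertex $x\cdot u$ is always the same.
\end{lem}

\begin{proof}
Let $p,q,g',h'$ be as in Definition \ref{origin}, and let $f$ stand for either $g'$ or $h'$. Note that $H\circ f=\eta$. Let $R_f$ be the set of lowest prefixes of $f(ba)$, and write their weight as $\eta(b)+D_f$. We have $\eps\notin R_f$, because $f(b)$ has negative weight.

Let $w$ be any valley. Each of its lowest prefixes ends with $b$ and is followed by $a$, since otherwise removing or adding a letter would decrease the weight. List these prefixes by length as $u_1b,\dots,u_kb$, and let $m<0$ be their weight. We claim that the lowest prefixes of $f(w)$ have weight $m+D_f$, and are exactly the words
\begin{equation}\label{list}
f(u_i)\,r,\qquad 1\leq i\leq k,\quad r\in R_f.
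\end{equation}
Indeed, each prefix of $f(w)$ has the form $f(u)s$, where $uc$ is a prefix of $w$ for some $c\in A$, and $s$ is a prefix of $f(c)$. Write its weight as
\begin{align*}
\eta(u)&+\bigl(H(f(b)s)-\eta(b)\bigr) &&\text{if } c=a,\\
\eta(ub)&+\bigl(H(s)-\eta(b)\bigr) &&\text{if } c=b.
\end{align*}
In both lines the first term is at least $m$ and the bracket is at least $D_f$. The two bounds are attained together precisely by the words \eqref{list}, which proves the claim. Since $\eps\notin R_f$ and $u_iba$ is a prefix of $u_{i+1}$, these $k|R_f|$ words are distinct. Their order by length is given first by $i$ and then by $|r|$.

Now let the valley $w$ be a path from $x$, and extend it to a closed path $\widehat w$ at $x$. Then $\widehat w$ is also a valley, because $m<0\leq\eta(\widehat w)$. We have $g'(\widehat w)=h'(\widehat w)$, so the claim applied to $\widehat w$ yields
\[D_{g'}=D_{h'},\qquad |R_{g'}|=|R_{h'}|.\]
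Therefore the lowest prefixes of $g'(w)$ and those of $h'(w)$ agree in weight and in number. As $g'(w)$ and $h'(w)$ are comparable, they have the same lowest prefixes. Matching the two ordered lists \eqref{list}, we obtain
\[g'(u_i)\,r=h'(u_i)\,r'\qquad(1\leq i\leq k),\]
where $r$ and $r'$ are the shortest elements of $R_{g'}$ and $R_{h'}$. By \eqref{shift}, $x\cdot u_i=qr'r^{-1}p^{-1}$. This vertex depends on neither $w$ nor $i$, and so the same holds for $x\cdot u_ib$.
\end{proof}

\section{Case: $\alpha$ has weight zero}

\begin{claim}\label{zero}
The counterexample cannot satisfy $\eta(\alpha)=0$.
\end{claim}

\begin{proof}
Suppose that it does. All closed paths have weight zero, and in particular $\eta(\alpha\beta)=0$ gives $\eta(b)<0$. By strong connectivity, all paths from $\eps$ to a given vertex have the same weight. We call it the \emph{level} of the vertex, and use ``above'' and ``below'' for strict comparison of levels. The nonzero forms $\eta$ and $d$ both vanish on $\alpha$, so they are proportional. By \eqref{dsigma}, the vertices $\eps$ and $P$ have different levels.

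\smallskip
\noindent{\bf 1.} A closed path at $P$ that starts with the edge $b$ has a prefix $b^ja$ with $j\geq1$. This prefix is a valley, with lowest prefix $b^j$. Put $V=P\cdot b^j$. We show that \emph{every other vertex is above $V$}.

Let $y$ be a vertex that is not above $V$. A closed path at $P$ through $y$ is a valley. Since $P$ is an origin, Lemma \ref{valley} shows that all its lowest prefixes lead to $V$. A prefix leading to $y$ is then lowest too, so $y=V$.

\smallskip
\noindent{\bf 2.} We show that \emph{if an origin $x$ is above $P$, then there is a join below $P$}.

Let $\tau$ be a shortest path from $x$ to $P$. Then $\tau a$ is a path from $x$, and it is a valley. A closed path at $x$ through $V$ is also a valley, and its lowest prefixes lead to $V$ by step 1. Lemma \ref{valley} implies that $\tau$ passes through $V$.

Let $P\cdot b^i$ be the first vertex on $\tau$ that belongs to the set $\{P\cdot b,\dots,P\cdot b^j\}$. It is below $P$, so it is not $x$. Its predecessor on $\tau$ is outside this set. The predecessor is not $P$ either, since $\tau$ visits $P$ only at its end. It therefore differs from $P\cdot b^{i-1}$, and $P\cdot b^i$ is a join.

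\smallskip
\noindent{\bf 3.} Since $\eta(\alpha)=0$, Convention \ref{conv} remains valid if we replace $H$ by $-H$ and exchange the names of $a$ and $b$. So step 2 also holds with ``above'' and ``below'' interchanged.

The origin $\eps$ lies on one side of $P$, hence there is a join on the other side. By Lemma \ref{fork}, that join is an origin, hence there is also a join on the same side as $\eps$. But $\Gamma$ has at most one join, a contradiction.
\end{proof}

\section{Case: $\alpha$ has positive weight}

For $w\in A^*$ and $c\in A$, define a Laurent polynomial in $t$ by
\[w_c=\sum_{uc\text{ prefix of }w}t^{\eta(u)}.\]
The pair $(w_a,w_b)$ is the \emph{profile} of $w$. It records how often each letter follows a prefix of each weight.

\begin{lem}\label{profile}
Suppose that $\eta(\alpha)>0$. Then two paths with the same start, the same end and the same weight have the same profile.
\end{lem}

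\begin{proof}
For $v\in\Sigma^*$, let $\Pi(v)$ be the sum of $t^{H(s)}$ over the proper prefixes $s$ of $v$. Since $H\circ g=H\circ h=\eta$, we have
\[\Pi(f(w))=w_a\,\Pi(f(a))+w_b\,\Pi(f(b))\]
for both $f=g$ and $f=h$. For $c\in A$, consider the Laurent polynomials
\[S_c=\Pi(g(c))-\Pi(h(c)),\qquad T_c=\frac{t^{\eta(c)}-1}{t-1}.\]
Every solution $w$ satisfies
\[w_aS_a+w_bS_b=0,\qquad w_aT_a+w_bT_b=\frac{t^{\eta(w)}-1}{t-1},\]
the second equality being a telescoping sum. At $t=1$, the determinant $S_aT_b-S_bT_a$ equals $d(a)\eta(b)-d(b)\eta(a)$. This is nonzero, because $d\neq0$ and $d(\alpha)=0\neq\eta(\alpha)$. Hence the weight of a solution determines its profile.

Given paths $\mu$ and $\nu$ as in the statement, choose $u$ and $v$ such that $u\mu v$ and $u\nu v$ are solutions. These have the same weight, and so the same profile. The identity
\[(u\mu v)_c=u_c+t^{\eta(u)}\mu_c+t^{\eta(u\mu)}v_c\]
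and its analogue for $\nu$ give $\mu_c=\nu_c$.
\end{proof}

\begin{claim}\label{positive}
The counterexample cannot satisfy $\eta(\alpha)>0$.
\end{claim}

\begin{proof}
Suppose that it does. There are distinct paths with the same start, end and weight, for example $\alpha\beta$ and $\beta\alpha$. Choose such a pair $\mu,\nu$ with the least total length. By Lemma \ref{profile}, they have the same profile. In particular they have the same length, so neither is empty.

A common first or last letter could be removed, since an edge is determined by its label and either end. Hence one of the two paths ends with $a$, and both start at the fork $P$, say $\mu$ with $a$ and $\nu$ with $b$.

In $\nu$, the letter $b$ follows a prefix of weight zero. The same must happen in $\mu$, where such a prefix starts with $a$. As $\eta(a)>0$, this forces $\eta(b)<0$.

The prefixes of $\mu$ and of $\nu$ have the same set of weights. Its minimum $m$ satisfies
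\[m\leq\eta(b)<0,\qquad m\leq\eta(\mu)-\eta(a)<\eta(\mu)=\eta(\nu),\]
because one path starts with $b$ and one ends with $a$. So $\mu$ and $\nu$ are valleys. Let $\mu'$ and $\nu'$ be lowest prefixes of $\mu$ and $\nu$. They are nonempty and start with different letters. Both have weight $m$, and $P\cdot\mu'=P\cdot\nu'$ by Lemma \ref{valley}. They are shorter than $\mu$ and $\nu$, contrary to our choice.
\end{proof}

Claims \ref{zero} and \ref{positive} show that no counterexample exists, which is the assertion of Theorem \ref{main} about first letters. Reversing the four words $g(a),g(b),h(a),h(b)$ preserves nonperiodicity and reverses all solutions. It also reverses the minimal ones, since they are the nonempty solutions that are not products of two nonempty solutions. This gives the assertion about last letters and completes the proof of Theorem \ref{main}.

\end{document}
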